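\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{A del Pezzo--Bertini type theorem for higher secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective varieties $X$ whose $q$-secant variety has minimal degree, or equivalently a $(q+1)$-linear resolution, whenever its codimension is at least $\max\{\dim X,2\}$. The dimension, the singularities and the integer $q$ are arbitrary. For $q=2$ we list all secant varieties of minimal degree and codimension at least two, with no restriction on $\dim X$.
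\end{abstract}

\keywords{Higher secant varieties, varieties of minimal degree, linear resolutions}
\subjclass[2020]{Primary:~14N07; Secondary:~14N05, 13D02, 14M12}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{variety} is a reduced and irreducible projective scheme over an algebraically closed field $\Bbbk$ of characteristic zero. A variety $X\subseteq\PP^r$ is \emph{nondegenerate} if it spans $\PP^r$. Its \emph{$q$-secant variety} $\sigma_qX$ is the closure of the union of the linear spaces spanned by $q$ points of $X$. If $\sigma_qX$ has codimension $e$, then
$$
\deg\sigma_qX\geq\binom{e+q}{q}
$$
by Ciliberto and Russo \cite[Theorem 4.2]{CR}. In the case of equality one says that $\sigma_qX$ has \emph{minimal degree}, or that $X$ has \emph{minimal $q$-secant degree}. For $e\geq1$ this happens exactly when the ideal of $\sigma_qX$ has a $(q+1)$-linear resolution \cite[Theorem 1.1]{CK1}.

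Our aim is to classify such varieties. Many varieties can share one secant variety, and the following notion takes care of this.

\begin{Def}
Fix an integer $q\geq2$. We say that $X\subseteq\PP^r$ \emph{lies over} a variety $T$ if there is a linear space $\Lambda\subsetneq\PP^r$, possibly empty, such that $T$ is the projection of $X$ from $\Lambda$ and $\sigma_qX$ is the cone over $\sigma_qT$ with vertex $\Lambda$.
\end{Def}

In this case $\sigma_qX$ and $\sigma_qT$ have the same codimension and degree.

For a nondegenerate variety $W\subseteq\PP^N$ and a linear space $\Pi\subsetneq\PP^N$, let $Q(W,\Pi)$ be the closure of the image of $W$ under the quadrics containing $\Pi$, regarded as a variety in its span. The classification is in terms of the collection $\mathcal M_q$ of the following varieties.
\begin{enumerate}
\item[(M1)] The rational normal scrolls $S(a_1,\ldots,a_m)$ with all $a_i\geq q$ and $\sum(a_i-q+1)\geq q+2$.
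\item[(M2)] $Q(W,\Pi)$, where $W$ is a rational normal scroll of degree $q+1$, possibly a cone, and $\Pi$ is one of its rulings.
\item[(M3)] $Q(W,\Pi)$, where $W$ is a variety of minimal degree with $\deg W=q$ and $\dim W\geq2$, and $\Pi\subset W$ is a linear space of codimension two in $W$.
\item[(M4)] For $q=2$ only, the bundles $\PP(\OO(3)\oplus\OO(1)^{m-2})$ over $\PP^2$, $m\geq2$, in their tautological embeddings.
\item[(M5)] The quadratic Veronese images $\nu_2(Z)$, where $Z\subseteq\PP^{q+1}$ is a surface or threefold of minimal degree, a del Pezzo threefold, or, for $q=3$, any nondegenerate threefold.
\end{enumerate}
Here \emph{del Pezzo} means arithmetically Cohen--Macaulay of degree $\codim+2$. Table~\ref{tab} gives the invariants of these varieties.

\begin{Thm}\label{main}
Let $X\subset\PP^r$ be a nondegenerate variety and $q\geq2$ an integer such that $\codim\sigma_qX\geq\max\{\dim X,2\}$. Then $\sigma_qX$ has minimal degree if and only if $X$ lies over a member of $\mathcal M_q$.
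\end{Thm}

In particular, if $\sigma_qX$ has minimal degree and is not a cone, then $X$ itself belongs to $\mathcal M_q$. Proposition~\ref{over} determines the varieties lying over a given member.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$T$ & $\dim T$ & dimension of the span & $\codim\sigma_qT$\\ \hline
(M1) & $m$ & $\sum a_i+m-1$ & $\sum(a_i-q+1)-q$\\
(M2) & $m$ & $(q+1)(m+1)-1$ & $m+1$\\
(M3) & $m$ & $(q+1)(m+1)-2$ & $m$\\
(M4) & $m$ & $3m+3$ & $m+2$\\
(M5) & $2$ & $3q+2$ & $3$\\
(M5) & $3$ & $4q+1$ or $4q+2$ & $3$
\end{tabular}
\medskip
\caption{The members of $\mathcal M_q$}\label{tab}
\end{table}

The model for Theorem~\ref{main} is the case $q=1$, where del Pezzo and Bertini found the quadrics, the scrolls and the cones over the Veronese surface (see \cite{EH}). For $q\geq2$ the problem was raised by Ciliberto and Russo. They solved it for curves, following Catalano-Johnson, and for smooth surfaces, using the Castelnuovo--Enriques theorem on linear systems \cite[Theorems 6.1, 9.1 and 9.2]{CR}. They left higher dimensions open, pointing only to the smooth threefolds with one apparent double point \cite{CMR}, whose secant varieties fill the ambient space. Scrolls, Veronese fibrations of type (M2) and the smooth surfaces in $\mathcal M_q$ are among their examples, and threefolds of type (M5) occur in the list of defective threefolds \cite{CC}.

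Choe and Kwak then proved that a secant variety of minimal degree with $e\geq2$ is defined by minors of a $1$-generic matrix having rank one along $X$ \cite{CK2}. This is our starting point. It does not say which matrices occur, and a $1$-generic matrix may well have no point of rank one. More recently Choe and Jung \cite{CJ} solved the analogous classification problem for coordinate subspace arrangements, by a Fr\"oberg type theorem with forbidden induced subgraphs. Theorem~\ref{main} addresses the geometric problem behind their work. To our knowledge it is the first classification that reaches beyond surfaces.

The hypothesis on $\dim X$ serves only to control three cases. Let $\Theta$ be the projection of $X$ from the span of $q-1$ general tangent spaces. If $\sigma_qX$ has minimal degree, then $\Theta$ is a variety of minimal degree and codimension $e$ \cite[Theorem 4.2]{CR}.

\begin{Thm}\label{tangential}
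Let $q\geq2$, and suppose that $\sigma_qX$ has minimal degree and codimension $e\geq2$. Then either $X$ lies over a variety of type \textup{(M1)}, \textup{(M2)} or \textup{(M4)}, or $\Theta$ is a cone over $\PP^1\times\PP^e$, over its hyperplane section $S(1,\ldots,1,2)$, or over the Veronese surface.
\end{Thm}

Here and below the vertex of a cone may be empty. All secant varieties to a variety of minimal degree have minimal degree \cite{CR}, and we obtain a converse.

\begin{Cor}\label{converse}
Let $q\geq2$, and suppose that $\sigma_qX$ has minimal degree and codimension $e$. Assume one of the following.
\begin{enumerate}
\item $\codim\sigma_{q+1}X\geq2$.
\item $e\geq\dim X+3$, or $e\geq\dim X+2$ and $q\geq3$.
\end{enumerate}
Then $\sigma_qX=\sigma_qS$ for a rational normal scroll $S\supseteq X$, possibly a cone.
\end{Cor}

For secant lines we also settle the three remaining cases.

\begin{Thm}\label{lines}
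Let $X\subset\PP^r$ be a nondegenerate variety with $e=\codim\sigma_2X\geq2$. Then $\sigma_2X$ has minimal degree if and only if it is a cone over $\sigma_2T$, where $T$ belongs to $\mathcal M_2$ or is one of the following.
\begin{enumerate}
\item[(M6)] The bundle $\PP(\OO(2)\oplus\OO(1)^{e-1})$ over $\PP^2$ in its tautological embedding.
\item[(M7)] The component dominating $\PP^2$ of a section of $\PP^2\times\PP^{e+1}$ by $\rho\leq2$ hyperplanes, where the fibers of the section over $\PP^2$ have dimension $e+1-\rho$ outside a finite set.
\end{enumerate}
\end{Thm}

Our results do not cover hypersurfaces ($e=1$), nor the three cases of Theorem~\ref{tangential} when $q\geq3$ and $e<\dim X$. In the latter range we show that there are families with arbitrarily many moduli, and the hypothesis $e\geq\dim X$ in Theorem~\ref{main} cannot be weakened to $e\geq\dim X-1$ (Remark~\ref{sharp}).

The proofs view the matrix of Choe and Kwak as the multiplication table of two linear systems $A$ and $B$. The main step is Proposition~\ref{key}. Unless $A$ maps $X$ to a curve, each linear relation in the matrix of the scroll $\Theta$ comes from a copy of the whole system $A$ inside $B$. Only three independent copies can exist, and they force $B$ to map $X$ onto a variety of minimal degree in the range of Theorem~\ref{main}.

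Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:curve} treats the case where $A$ maps $X$ to a curve, and Section~\ref{sec:families} studies the members of $\mathcal M_q$. Theorems~\ref{main} and~\ref{tangential} and Corollary~\ref{converse} are proved in Section~\ref{sec:main}, and Theorem~\ref{lines} in Section~\ref{sec:lines}. Section~\ref{sec:problems} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We handle linear systems as subspaces of the function field, a language also used in \cite{BCZ}.

\begin{Notation}
\phantom{}
\begin{enumerate}
\item $q\geq2$ is an integer, $X\subseteq\PP^r$ is a nondegenerate variety of dimension $n\geq1$ with function field $K$, and $e=\codim\sigma_qX$.
\item A nonzero finite-dimensional subspace $U\subset K$ defines a rational map $X\dashrightarrow\PP^{\dim U-1}$, and $X_U$ is the closure of its image. \emph{Rescaling} $U$, that is, multiplying it by an element of $K^\times$, does not change $X_U$.
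\item $V\subset K$ is the space of linear forms on $\PP^r$ divided by one of them, so that $X=X_V$. We rescale it freely.
\item $UU'$ is the span of all products, and $(U':U)=\{c\in K:cU\subseteq U'\}$.
\item $z_1,z_2,\ldots$ are general points of $X$, and $\Gamma_j=z_1+\cdots+z_j$. We write $U(-\Gamma_j)$ and $U(-2\Gamma_j)$ for the subspaces of functions vanishing to order at least one and two, respectively, at $z_1,\ldots,z_j$.
\end{enumerate}
\end{Notation}

\subsection{Inner and tangential projections}
General points impose independent conditions on $U$, and projecting a nonlinear variety from a general point of it preserves the dimension. Hence for $j<\dim U$ we have $\dim U(-\Gamma_j)=\dim U-j$ and
\begin{equation}\label{inner}
\dim X_{U(-\Gamma_j)}=\min\{\dim X_U,\ \dim U-j-1\}.
\end{equation}
Generic smoothness gives $\dim U(-2z_1)=\dim U-\dim X_U-1$, and Terracini's lemma reads $\dim V(-2\Gamma_j)=\codim\sigma_jX$.

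Suppose that $V'=V(-2\Gamma_{q-1})$ is nonzero. Then $\Theta=X_{V'}$, and the formulas above give $\codim\Theta=e$, $\codim\sigma_2\Theta=\codim\sigma_{q+1}X$, and
\begin{equation}\label{sum}
\dim\sigma_qX+1=\sum_{j=0}^{q-1}\bigl(\dim X_{V(-2\Gamma_j)}+1\bigr).
\end{equation}
Thus $\dim\sigma_qX\leq q(n+1)-1$, with equality if $\dim\Theta=n$.

\subsection{Varieties of minimal degree}
Varieties of minimal degree are projectively normal and cut out by quadrics, apart from linear spaces. We use the following bound.

\begin{Thm}[Castelnuovo, Fano; see {\cite[Theorems 1.1 and 1.2]{CK1}} with $q=1$]\label{castelnuovo}
If $m=\dim X_U$, then
$$
\dim U^2\geq(m+1)\dim U-\binom{m+1}{2},
$$
with equality if and only if $X_U$ has minimal degree. If $\codim X_U\geq2$, then the two sides differ by one if and only if $X_U$ is del Pezzo.
\end{Thm}

The next lemma is the normal form of a $1$-generic matrix with two rows \cite[Proposition 9.12]{Har}.

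\begin{Lem}\label{normalform}
Let $U\subset K$ have dimension $N\geq 1$, let $t\in K\setminus\Bbbk$, and put $k=\dim(U+tU)-N$. Then
$$
U=\bigoplus_{i=1}^k\beta_i\langle1,t,\ldots,t^{b_i}\rangle
$$
for some $\beta_i\in K$ and $b_i\geq0$. If $U+tU\subseteq U'$, then $X_{U'}$ lies in the cone over $S(b_1+1,\ldots,b_k+1)$ defined by the $2$-minors of the matrix with rows $U$ and $tU$. This cone has codimension $N-1$ and degree $N$, and the zero locus of $U$ is one of its rulings.
\end{Lem}

\begin{Thm}[\cite{Cat}, \cite{DP}; see also \cite{CR}]\label{scrolls}
If all $a_i\geq q-1$, then $\sigma_qS(a_1,\ldots,a_m)$ has minimal degree and codimension $\max\{0,\sum(a_i-q+1)-q\}$.
\end{Thm}

\subsection{Determinantal presentations}
A matrix of linear forms with rank one along $X$ has the form $(a_ib_j)$ with $a_i,b_j\in K$. It is $1$-generic exactly when the $a_i$ are linearly independent and so are the $b_j$. If it is symmetric, then we may take $b_j=a_j$ after rescaling $V$. The theorem of Choe and Kwak therefore takes the following form.

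\begin{Thm}[{\cite[Theorem 1.1 and the paragraph preceding it]{CK2}}]\label{determinantal}
Suppose that $e\geq2$. Then $\sigma_qX$ has minimal degree if and only if one of the following holds after rescaling $V$.
\begin{enumerate}
\item[(S)] $AB\subseteq V$ for subspaces $A,B\subset K$ with $\dim A=q+1$ and $\dim B=q+e$.
\item[(V)] $e=3$, and $A^2\subseteq V$ for a subspace $A\subset K$ with $\dim A=q+2$.
\end{enumerate}
In both cases the ideal of $\sigma_qX$ is generated by the $(q+1)$-minors of the multiplication table. If \textup{(V)} holds and \textup{(S)} does not, then $\Theta$ is a cone over the Veronese surface.
\end{Thm}

Put $U=AB$ in case (S) and $U=A^2$ in case (V), and let $T=X_U$. The equations of $\sigma_qX$ involve only the linear forms in $U$, so $X$ lies over $T$. In particular
\begin{equation}\label{count}
\dim U=\dim\sigma_qT+e+1\leq q(\dim T+1)+e.
\end{equation}
We call $Z=X_A$ the \emph{row variety}, and in case (S) we call $W=X_B\subseteq\PP^{q+e-1}$ the \emph{column variety}.

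\section{Presentations whose row variety is a curve}\label{sec:curve}

In this section we assume that $e\geq2$ and that (S) holds. Put
$$
A'=A(-\Gamma_{q-1}),\qquad B'=B(-\Gamma_{q-1}),\qquad s=\dim(B':A').
$$
Then $\dim A'=2$, $\dim B'=e+1$ and $A'B'\subseteq V'$. The integer $s$ can be read off from $\Theta$.

\begin{Lem}\label{theta}
The variety $\Theta$ is a cone over a smooth scroll $S(a_1,\ldots,a_k)$ with $k=e+1-s$ and $\sum(a_i-1)=s$. Moreover $\dim T\geq e+1-s$.
\end{Lem}

\begin{proof}
Let $\alpha_1,\alpha_2$ be a basis of $A'$. Since $\alpha_1B'\cap\alpha_2B'=\alpha_1\alpha_2(B':A')$, we have $\dim A'B'=2(e+1)-s$. Apply Lemma~\ref{normalform} to $\alpha_1B'$ and $t=\alpha_2/\alpha_1$. It puts $\Theta$ in a cone of codimension $e$ over a smooth scroll of dimension $e+1-s$ and degree $e+1$. As $\codim\Theta=e$, the two coincide. The smooth scroll is then $X_{A'B'}$, which is a projection of $T=X_{AB}$.
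\end{proof}

\begin{Thm}\label{curve}
Suppose that $Z$ is a curve. Then either $T$ is of type \textup{(M1)}, or $T=Z\times\PP^{q+e-1}$, $AB\cong A\otimes B$ and $s=0$.
\end{Thm}

\begin{proof}
We regard the points of $T\subseteq Z\times\PP^{q+e-1}$ as tensors of rank one in $(AB)^*\subseteq A^*\otimes B^*$. The fiber of $T$ over $w\in Z$ spans a space $w\otimes E_w$ with $E_w\subseteq B^*$. Let $k=\dim E_w$ for general $w$. Then $\dim T\leq k$, so \eqref{count} gives $\dim AB-\dim B\leq qk$.

A general $a\in A$ vanishes at $d=\deg Z\geq q$ points $w_1,\ldots,w_d$ of $Z$, any $q$ of which are linearly independent by the general position theorem. The space $(AB/aB)^*$ has dimension $\dim AB-\dim B$ and contains every $w_i\otimes E_{w_i}$. The first $q$ of these form a direct sum of dimension $qk$. Hence the inequalities above are equalities:
\begin{equation}\label{direct}
(AB/aB)^*=\bigoplus_{i=1}^qw_i\otimes E_{w_i},\qquad\dim AB=\dim B+qk,\qquad\dim T=k.
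\end{equation}

\emph{Case $d>q$.} Write $w_{q+1}=\sum_{i=1}^q\lambda_iw_i$, where no $\lambda_i$ is zero. For $\beta\in E_{w_{q+1}}$ the tensor $\sum w_i\otimes\lambda_i\beta$ lies in the direct sum \eqref{direct}, so $\beta\in E_{w_i}$ for all $i\leq q$. Comparing dimensions gives $E_{w_1}=E_{w_2}$. Since $q\geq2$, the pair $(w_1,w_2)$ is general in $Z\times Z$. So $E_w$ is constant for general $w$, and it equals $B^*$ because $W$ is nondegenerate. Thus $k=\dim B$, and \eqref{direct} gives $T=Z\times\PP^{q+e-1}$ and $AB\cong A\otimes B$. Then $\dim A'B'=2(e+1)$, that is, $s=0$.

\emph{Case $d=q$.} Now $Z$ is a rational normal curve, and after rescaling $A=\langle1,t,\ldots,t^q\rangle$. Put $B_j=\langle1,t,\ldots,t^j\rangle B$. Restriction to a general fiber $t=\lambda$ maps $B_{j+1}$ onto a space of dimension $k$ and kills $(t-\lambda)B_j$. So $\dim B_{j+1}\geq\dim B_j+k$. As $B_q=AB$, equality holds for all $j<q$ by \eqref{direct}. Lemma~\ref{normalform} now gives $B=\bigoplus_{i=1}^k\beta_i\langle1,\ldots,t^{b_i}\rangle$ with $k$ summands. The $\dim B+qk$ functions $\beta_it^j$ with $0\leq j\leq b_i+q$ span $AB$, so they form a basis. Hence $T\subseteq S(b_1+q,\ldots,b_k+q)$, and both have dimension $k$. Finally $\sum(b_i+1)=q+e\geq q+2$.
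\end{proof}

\section{Special families of varieties}\label{sec:families}

In this section we check that the members of $\mathcal M_q$ have minimal $q$-secant degree, and we find the varieties lying over them. The threefolds in (M5) need a lemma.

\begin{Lem}\label{threefold}
Suppose that $n=3$ and $A^2\subseteq V$, where $\dim A=q+2$ and $\dim X_A=3$. Let $E\subset X$ be the preimage of a general curve section of $X_A$. Then $\dim\sigma_qX\geq4q-2$. If $\dim V|_E\geq2q$, then $\dim\sigma_qX=4q-1$.
\end{Lem}

\begin{proof}
We have $A(-\Gamma_j)^2\subseteq V(-2\Gamma_j)$. By \eqref{inner} the terms of \eqref{sum} equal $4$ for $j\leq q-2$, and the last term is at least $3$. This proves the first claim.

Let $a_1,a_2$ be a basis of $A(-\Gamma_q)$. They define a general curve section of $X_A$, so we may take $E$ to be its preimage. By Bertini's theorem $E$ is irreducible, and $a_1,a_2$ are local equations of $E$ with independent differentials at each $z_i$. Suppose that $f\in V$ and that $f|_E$ vanishes doubly at $z_1,\ldots,z_{q-1}$. Then $df=\lambda_i\,da_1+\mu_i\,da_2$ at $z_i$ for some scalars $\lambda_i,\mu_i$. Choose $\alpha_1,\alpha_2\in A$ with $\alpha_1(z_i)=\lambda_i$ and $\alpha_2(z_i)=\mu_i$ for $i<q$. Then $f-\alpha_1a_1-\alpha_2a_2$ lies in $V'$ and has the same restriction to $E$ as $f$. Hence $\dim V'|_E\geq2q-2(q-1)=2$.

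The net $A(-\Gamma_{q-1})$ maps $X$ onto $\PP^2$ with general fiber $E$, and its square lies in $V'$. Since the map given by $V'$ is not constant on $E$, we get $\dim\Theta=3$.
\end{proof}

\begin{Prop}\label{models}
Let $T\in\mathcal M_q$ have dimension $m$. Then $\sigma_qT$ has minimal degree and the codimension shown in Table~\ref{tab}. Moreover $\dim\sigma_qT=q(m+1)-1$, unless $T=\nu_2(Z)$ for a threefold $Z$ of minimal degree, in which case $\dim\sigma_qT=4q-2$.
\end{Prop}

\begin{proof}
We take $X=T$. Type (M1) is covered by Theorem~\ref{scrolls}.

For (M2) and (M3) let $B$ be the space of linear forms on $W$ and $A\subset B$ the subspace vanishing on $\Pi$. With $d=\deg W$ we have $\dim B=d+m$, $\dim A=q+1$ and $V=AB$. Every quadric containing $W$ contains $\Pi$, so $B^2/AB\cong\operatorname{Sym}^2(B/A)$. By Theorem~\ref{castelnuovo},
$$
\dim AB=(m+1)(d+m)-\binom{m+1}{2}-\binom{d+m-q}{2}.
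$$
For $d=q+1$ and for $d=q$ this says that
\begin{equation}\label{exact}
\dim AB=q(m+1)+(\dim B-q).
\end{equation}
For (M4) take independent variables $x_1,x_2,y_1,\ldots,y_{m-2}$, and put $A=\langle1,x_1,x_2\rangle$ and $B=A^2\oplus\langle y_1,\ldots,y_{m-2}\rangle$. Then $V=AB$ has dimension $3m+4$ and $\dim B=m+4$, so \eqref{exact} holds again.

In all three cases $X_B$ has dimension $m$ and codimension at least $q-1$. By \eqref{inner} the system $B(-\Gamma_{q-1})$ has an image of dimension $m$. A rescaling of this system lies in $V'$, so $\dim\Theta=m$ and $\dim\sigma_qT=q(m+1)-1$. Now \eqref{exact} gives $e=\dim B-q$, and (S) holds.

For (M5) let $A$ be the space of linear forms on $Z$, so that $V=A^2$. It suffices to show that $e=3$, since then (V) holds. The inclusion $A(-\Gamma_q)^2\subseteq V(-2\Gamma_q)$ gives $e\geq3$. If $Z$ is a surface, then $\dim V=3q+3$, and $\dim\Theta=2$ by \eqref{inner}, so $e=3$. If $Z$ is a threefold of minimal degree, then $\dim V=4q+2$, and Lemma~\ref{threefold} gives $e\leq3$. For the other threefolds $\dim V=4q+3$. Their curve sections $E\subset\PP^{q-1}$ do not have minimal degree, so $\dim V|_E\geq2q$ by Theorem~\ref{castelnuovo}, and Lemma~\ref{threefold} applies again.
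\end{proof}

\begin{Prop}\label{over}
Suppose that the projection of $X$ from a linear space $\Lambda$ is a variety $T\in\mathcal M_q$ of dimension $m$.
\begin{enumerate}
\item If $\dim\sigma_qT=q(m+1)-1$, then $X$ lies over $T$ with vertex $\Lambda$ if and only if $\Lambda$ is spanned by its intersections with $q$ general tangent spaces to $X$. In that case $\dim\Lambda\leq q(n-m)-1$, so $X=T$ when $n=m$.
\item If $T=\nu_2(Z)$ for a threefold $Z$ of minimal degree and $n=3$, then $X$ lies over $T$ with vertex $\Lambda$ if and only if $\Lambda$ is empty or a point.
\end{enumerate}
\end{Prop}

\begin{proof}
The variety $\sigma_qX$ projects onto $\sigma_qT$. So it equals the cone over $\sigma_qT$ exactly when the two have the same dimension, or equivalently when its general tangent space contains $\Lambda$.

(1) Let $L_i$ be the affine tangent space to $X$ at $z_i$, and let $\widehat\Lambda$ be the affine cone over $\Lambda$. By Terracini's lemma the condition is $\widehat\Lambda\subseteq\sum L_i$. The images of the $L_i$ modulo $\widehat\Lambda$ form a direct sum by the hypothesis on $T$. Hence $\widehat\Lambda\cap\sum L_i=\sum(\widehat\Lambda\cap L_i)$, and each summand has dimension $n-m$.

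(2) We have $\dim\sigma_qT=4q-2$ and $\dim\sigma_qX\leq4q-1$, so the condition is necessary. Conversely let $\Lambda$ be a point, so that $V=A^2\oplus\Bbbk f$ with $Z=X_A$ and $1\in A$. By Lemma~\ref{threefold} it suffices to show that $f|_E\notin A^2|_E$. Suppose not. Then $f$ is constant on the general fiber of $X\dashrightarrow Z$, so it defines a rational section of $\OO_Z(2)$. Its polar divisor misses a general curve section and is therefore zero. As $Z$ is projectively normal, we get $f\in A^2$, a contradiction.
\end{proof}

\section{Minimal degree of $q$-secant varieties}\label{sec:main}

Up to Theorem~\ref{structure} we assume that $e\geq2$ and that (S) holds, and we keep the notation of Section~\ref{sec:curve}. The first step is that a single general pencil in $A$ determines $B$.

\begin{Lem}\label{maximal}
Let $f\in K$ be regular at $z_1,\ldots,z_{q-1}$. If $fA'\subseteq V$, then $f\in B$.
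\end{Lem}

\begin{proof}
After subtracting an element of $B$ we may assume that $f$ vanishes at these points. Then $fA'\subseteq V'$. If $f\notin B$, then $B''=B'\oplus\Bbbk f$ has dimension $e+2$ and $A'B''\subseteq V'$. Choose a general point $z_q$ after $f$ has been fixed. The space $V'(-2z_q)$ has dimension $e$ and contains $A'(-z_q)B''(-z_q)$, which has dimension $e+1$. This is a contradiction.
\end{proof}

\begin{Prop}\label{key}
If $\dim Z\geq2$, then $(B':A')=(B:A')=(B:A)$. In particular $C=(B:A)$ has dimension $s$.
\end{Prop}

\begin{proof}
The space $C$ does not depend on the $z_i$, so its elements are regular at these points. Therefore $C\subseteq(B':A')\subseteq(B:A')$.

Since $\dim Z\geq2$, we have $\dim A(-2z_1)\leq q-2$. The remaining $q-2$ points are general, so $A(-2z_1-z_2-\cdots-z_{q-1})=0$. Hence a basis $\alpha_1,\alpha_2$ of $A'$ has independent differentials at $z_1$, and by symmetry at each $z_i$ with $i<q$. In particular $\alpha_1$ and $\alpha_2$ are coprime in the factorial ring $\OO_{X,z_i}$.

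Let $c\in(B:A')$. Both $c\alpha_1$ and $c\alpha_2$ are regular at $z_i$, so $c$ is regular there too. For any $\alpha\in A$ the function $c\alpha$ is then regular at $z_1,\ldots,z_{q-1}$, and $c\alpha A'\subseteq\alpha B\subseteq V$. Lemma~\ref{maximal} gives $c\alpha\in B$. Thus $c\in C$.
\end{proof}

We now have $CA^2\subseteq V$, and this leaves little room for $C$.

\begin{Prop}\label{three}
If $\dim Z\geq2$ and $s\geq3$, then $q=2$, $Z=\PP^2$, and $C=gA$ for some $g\in K^\times$. In particular $s=3$.
\end{Prop}

\begin{proof}
Pass to a smooth projective model of $X$ on which $A$ and $C$ define morphisms $\phi_A$ and $\phi_C$. Let $a$ span $A(-\Gamma_q)$. It is a general element of $A$, because a general hyperplane section of $Z$ spans its hyperplane. By Bertini's theorem the divisor $D=\phi_A^*\{a=0\}$ is smooth and irreducible, and it contains $z_1,\ldots,z_q$. Comparing dimensions gives
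\begin{equation}\label{double}
V(-2\Gamma_q)=a\,B(-\Gamma_q).
\end{equation}

For $i=1,2$ choose $\alpha_i\in A$ that vanishes at every $z_j$ with $j\leq q$ except $z_i$. For $c\in C(-z_1-z_2)$ the product $c\alpha_1\alpha_2\in V$ vanishes doubly at $z_1,\ldots,z_q$. By \eqref{double} it vanishes on $D$. Neither $\alpha_i$ vanishes identically on $D$, so $c$ vanishes on $D$.

If $q\geq3$, then every element of the nonzero space $C(-z_1-z_2)$ vanishes at the general point $z_3$, which is impossible. So $q=2$ and $Z=\PP^2$. We have also shown that $\phi_C(D)$ is the line joining $\phi_C(z_1)$ and $\phi_C(z_2)$. Thus $X_C$ contains its general secant line, and $X_C=\PP^{s-1}$. The divisor $D$ passes through $z_1$, where $\phi_C$ is smooth, so $\phi_C(D)$ has codimension at most one in $X_C$. Hence $s=3$.

The line $\phi_C(D)$ is a general line of $X_C=\PP^2$. Its pullback is smooth and irreducible and contains $D$, so it equals $D$. The nets of divisors defined by $A$ and $C$ therefore coincide, which means that $C=gA$.
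\end{proof}

\begin{Thm}\label{structure}
Suppose that $\dim Z\geq2$. Then $s\leq3$, and the following hold.
\begin{enumerate}
\item If $s=3$, then $q=2$ and $T$ is of type \textup{(M4)}.
\item If $s=2$, then $T$ is of type \textup{(M2)}.
\item If $s=1$, then $T=Q(W,\Pi)$ for a linear space $\Pi$ of dimension $e-2$, and $\dim W=\dim T\geq e$. If $\dim T=e$, then $T$ is of type \textup{(M3)}.
\end{enumerate}
\end{Thm}

\begin{proof}
Proposition~\ref{three} gives $s\leq3$, and Lemma~\ref{theta} gives $\dim T\geq e+1-s$.

(1) By Proposition~\ref{three} we may rescale so that $A=\langle1,x_1,x_2\rangle$ with $x_1,x_2$ algebraically independent, and $B=A^2\oplus\langle y_1,\ldots,y_{e-4}\rangle$. The function field of $T$ is generated by $x_1,x_2,y_1,\ldots,y_{e-4}$. Since $\dim T\geq e-2$, these functions are algebraically independent. So $AB=A^3\oplus\bigoplus_jy_jA$ is the tautological system of $\PP(\OO(3)\oplus\OO(1)^{e-4})$.

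For (2) and (3) choose $0\neq c\in C$ and replace $A$ and $V$ by $cA$ and $cV$. Then $A\subset B$, and the zero locus of $A$ is a linear space $\Pi\subset\PP^{q+e-1}$ of dimension $e-2$. The system $AB$ is cut on $W$ by the quadrics containing $\Pi$. Hence $T=Q(W,\Pi)$, and $T$ is birational to $W$.

(2) Here $C=\langle1,t\rangle$, so $A+tA\subseteq B$. By Lemma~\ref{normalform} the variety $W$ lies in a scroll of degree $q+1$ and dimension $e-1$ having $\Pi$ as a ruling. As $\dim W\geq e-1$, it equals this scroll.

(3) Suppose that $\dim W=e$. The space $B^2/AB$ is a quotient of $\operatorname{Sym}^2(B/A)$, which has dimension $\binom e2$. Theorem~\ref{castelnuovo} and \eqref{count} give
$$
(e+1)(q+e)-\binom{e+1}{2}\leq\dim B^2\leq\dim AB+\binom e2\leq q(e+1)+e+\binom e2 .
$$
The two ends are equal. Equality in the first step says that $W$ has minimal degree, which is $q$. Equality in the second says that every quadric containing $W$ contains $\Pi$. Since $W$ is cut out by quadrics, $\Pi\subset W$.
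\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ``if'' part follows from Proposition~\ref{models}. Conversely, suppose that $\sigma_qX$ has minimal degree. By Theorem~\ref{determinantal} it suffices to show that $T\in\mathcal M_q$.

In case (S), Lemma~\ref{theta} gives $e\geq n\geq\dim T\geq e+1-s$. So $s\geq1$, and $\dim T=e$ if $s=1$. Apply Theorem~\ref{curve} if $Z$ is a curve, and Theorem~\ref{structure} otherwise.

In case (V) we have $T=\nu_2(Z)$ with $Z\subseteq\PP^{q+1}$ of dimension $m\leq n\leq3$. Theorem~\ref{castelnuovo} and \eqref{count} give
$$
(m+1)(q+2)-\binom{m+1}{2}\leq\dim A^2\leq q(m+1)+3.
$$
For $m=1$ and $m=2$ the two ends are equal, so $Z$ has minimal degree. Then $T$ is the rational normal curve $S(2q+2)$ or a surface of type (M5). For $m=3$ the two ends differ by one. So $Z$ has minimal degree, is del Pezzo, or is a hypersurface with $q=3$. Thus $T$ is of type (M5).
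\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangential}]
Suppose that $\Theta$ is none of the three cones. Then (S) holds by Theorem~\ref{determinantal}. By Lemma~\ref{theta} the values $s=0$ and $s=1$ give cones over $\PP^1\times\PP^e$ and $S(1,\ldots,1,2)$, so $s\geq2$. Now apply Theorems~\ref{curve} and~\ref{structure}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{converse}]
In both cases $e\geq2$. It suffices to show that $X$ lies over a variety $T$ of type (M1), for then we can take $S$ to be the cone over $T$. In case (2) this follows from Theorem~\ref{main} and Table~\ref{tab}.

In case (1) we have $\codim\sigma_2\Theta\geq2$. So $\Theta$ is not a cone over the Veronese surface, and (S) holds. Lemma~\ref{theta} and Theorem~\ref{scrolls} give $\codim\sigma_2\Theta=\max\{0,s-2\}$, whence $s\geq4$. Then $Z$ is a curve by Theorem~\ref{structure}, and Theorem~\ref{curve} finishes the proof.
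\end{proof}

\begin{Rmk}\label{graphs}
Corollary~\ref{converse} has no counterpart for clique complexes. Let $G$ be a $4$-cycle with $k\geq1$ leaves attached to each vertex. It is $2$-secant chordal in the sense of \cite{CJ}, so the ideal of $\sigma_2\Delta(G)$ has a $3$-linear resolution, and $\sigma_3\Delta(G)$ has codimension $4k-2$. Yet $\sigma_2\Delta(G)$ does not come from a chordal graph. Indeed, every nonedge of $G$ lies in an independent triple, and deleting an edge of the cycle creates a new independent triple. So any graph with the same independent triples has an induced $4$-cycle.
\end{Rmk}

\section{Secant lines and linear sections}\label{sec:lines}

We first describe the varieties of type (M7). Let $A$ and $B$ be vector spaces of dimensions $3$ and $e+2$, and let $R\subset A\otimes B$ be a subspace of dimension $\rho$. The section of $\PP^2\times\PP^{e+1}$ defined by $R$ is $\PP(\FF)$, where $\FF$ is the cokernel of
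$$
\psi\colon R\otimes\OO_{\PP^2}(-1)\longrightarrow B\otimes\OO_{\PP^2}.
$$
The condition in (M7) says that $\psi$ is injective on fibers outside a finite set. It implies that $R$ contains no tensor of rank one.

Suppose that $R$ contains no such tensor. For $0\neq a\in A$ let $\ell_a\subset\PP^2$ be the line $a=0$, and let $\Lambda_a$ be the zero locus of $R+a\otimes B$. It is a linear space of dimension $2(e+2)-\rho-1$. The union $Y$ of the $\Lambda_a$ is defined by the $3$-minors of a $1$-generic $3\times(e+2)$ matrix on the zero locus of $R$. These minors generate a prime ideal of codimension $e$ \cite{Eis}.

\begin{proof}[Proof of Theorem~\ref{lines}]
We begin with the ``if'' part, which for $T\in\mathcal M_2$ is Proposition~\ref{models}. The variety in (M6) is $Q(\PP^{e+1},\Pi)$ with $\Pi=\PP^{e-2}$. A quadric that contains $\Pi$ and is singular at two general points contains the hyperplane spanned by $\Pi$ and these points. Such quadrics form a space of dimension $e$. So $\codim\sigma_2T=e$, and (S) holds.

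Let $T$ be of type (M7), and let $a\in A$ be general. On $\ell_a$ the sequence
$$
0\to R\otimes\OO\to B\otimes\OO(1)\to\FF(1)|_{\ell_a}\to0
$$
is an exact sequence of vector bundles. Hence the part of $T$ over $\ell_a$ is a scroll $S(a_1,\ldots,a_k)$ spanning $\Lambda_a$, with all $a_i\geq1$ and $\sum(a_i-1)=\rho\leq2$. By Theorem~\ref{scrolls} its secant variety is $\Lambda_a$. So $\sigma_2T=Y$ has codimension $e$, and (S) holds.

Conversely, suppose that $\sigma_2X$ has minimal degree. In case (V) we have $Z\subseteq\PP^3$, and the last paragraph of the proof of Theorem~\ref{main} gives $T\in\mathcal M_2$. So assume (S). If $Z$ is a curve, then by Theorem~\ref{curve} either $T\in\mathcal M_2$, or $\sigma_2T=\sigma_2(\PP^2\times\PP^{e+1})$, which is the case $\rho=0$ of (M7). Let $Z=\PP^2$. If $s\geq1$, then by Theorem~\ref{structure} either $T\in\mathcal M_2$, or $s=1$ and $W=\PP^{e+1}$, which is (M6).

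There remains the case $Z=\PP^2$ and $s=0$. Let $R$ be the kernel of $A\otimes B\to AB$, so that $T\subseteq\PP(\FF)$ and $\sigma_2T=Y$. The kernel of $\psi$ at a general point is $R\cap(A'\otimes B)\cong(B:A')$, which is zero by Proposition~\ref{key}. So $\FF$ has rank $e+2-\rho$ and first Chern class $\rho$, and $\dim T\leq e+3-\rho$. Now \eqref{count} reads
$$
3(e+2)-\rho\leq2(e+4-\rho)+e,
$$
that is, $\rho\leq2$.

Let $\FF'$ be the quotient of $\FF$ by its torsion. Then $T\subseteq\PP(\FF')$, since $T$ dominates $\PP^2$. A general point of $Y$ is a sum $w_1\otimes\beta_1+w_2\otimes\beta_2$ of two points of $T$ with $\beta_1,\beta_2$ independent. If it lies in $\Lambda_a$, then $w_1,w_2\in\ell_a$. Therefore, for general $a$, the part of $T$ over $\ell_a$ spans $\Lambda_a$. This gives
$$
2(e+2)-\rho\leq h^0(\FF'(1)|_{\ell_a})=2(e+2-\rho)+c_1(\FF'),
$$
so $c_1(\FF')\geq\rho=c_1(\FF)$. Thus the torsion of $\FF$ has finite support, and $\psi$ is injective on fibers outside a finite set. Hence $R$ defines a variety of type (M7), whose secant variety is $Y=\sigma_2T$.
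\end{proof}

Linear sections of Segre varieties give examples for every $q$.

\begin{Prop}\label{sections}
Let $e\geq2$ and $0\leq\rho\leq q$. A general section $X$ of $\PP^q\times\PP^{q+e-1}$ by $\rho$ hyperplanes has minimal $q$-secant degree, and $\codim\sigma_qX=e$.
\end{Prop}

\begin{proof}
Let $R$ be the space of equations of the hyperplanes. It contains no tensor of rank one, so $X$ carries a $1$-generic $(q+1)\times(q+e)$ matrix of rank one, and $\codim\sigma_qX\geq e$. By Theorem~\ref{determinantal} it suffices to prove the opposite inequality.

Consider the tuples $(z_1,\ldots,z_q,R)$, where the $z_i$ are independent points of the Segre variety at which $R$ vanishes. They form an irreducible family. Let $L_i$ be the affine tangent space to the Segre variety at $z_i$. By Terracini's lemma and semicontinuity we need only one tuple such that $R$ restricts injectively to each $L_i$ and
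$$
N=\{f: f|_{L_i}\in R|_{L_i}\text{ for all }i\}
$$
has dimension $\rho+e$. Here $f$ runs over all linear forms.

Use coordinates $x_{ij}$ with $0\leq i\leq q$ and $1\leq j\leq q+e$. Let $z_i$ be the matrix unit in position $(i,i)$, so that $L_i$ is spanned by row $i$ and column $i$. Let $R$ be spanned by
$$
r_k=\sum_{1\leq j\leq q,\ j\neq k}x_{kj},\qquad1\leq k\leq\rho.
$$
These forms are independent on each $L_i$. For $f\in N$ write $f|_{L_i}=\sum_k\lambda_{ik}r_k|_{L_i}$. If $j\leq q$ and $j\neq k$, then the matrix unit in position $(k,j)$ lies in $L_k\cap L_j$, and evaluating $f$ on it gives $\lambda_{jk}=\lambda_{kk}$. So $f-\sum_k\lambda_{kk}r_k$ vanishes on every $L_i$. It is therefore a combination of the $e$ variables $x_{0j}$ with $j>q$, and $\dim N=\rho+e$.
\end{proof}

\begin{Rmk}\label{sharp}
For $e\geq2$ the matrix in (S) is unique up to row and column operations \cite[Proposition 4.1]{CK2}. For fixed $e$ and $\rho=q$, the varieties in Proposition~\ref{sections} thus depend on at least
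$$
q(q+1)(q+e)-q^2-(q+1)^2-(q+e)^2
$$
moduli, a number that is unbounded in $q$.

For $q=\rho=2$ they have dimension $e+1$, row variety $\PP^2$ and $s=0$. They lie over no member of $\mathcal M_2$. Indeed, the row variety is a curve for (M1), we have $s\geq1$ for (M2)--(M4), and $\Theta$ is a cone over the Veronese surface for (M5). So the bound on $\dim X$ in Theorem~\ref{main} is sharp.
\end{Rmk}

\section{Problems}\label{sec:problems}

The first case beyond Theorem~\ref{main} already contains sporadic examples.

\begin{Ex}
Let $q=5$, and let $X=\PP(\OO(3,3)\oplus\OO(2,1))\subset\PP^{21}$ be the tautologically embedded bundle over $\PP^1\times\PP^1$. Then $V=AB$ with $A=H^0(\OO(2,1))$ and $B=H^0(\OO(1,2))\oplus\Bbbk y$, where $y$ is a fiber coordinate. The pencils of bidegrees $(2,1)$ and $(1,2)$ through four general points define a dominant map to $\PP^1\times\PP^1$, and $B(-\Gamma_4)$ has an element involving $y$. So $\dim\Theta=3$ and $e=2$, and (S) holds. Hence $X$ is a threefold of minimal $5$-secant degree.
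\end{Ex}

\begin{Prob}
Classify the varieties of minimal $q$-secant degree with $q\geq3$ and $\dim X=e+1$. The case $e=2$ would complete the classification of threefolds with $e\geq2$.
\end{Prob}

Theorem~\ref{determinantal} gives no information in codimension one, where the Severi varieties occur.

\begin{Prob}
Which hypersurfaces of degree $q+1$ are $q$-secant varieties?
\end{Prob}

For $q=1$ the reducible case is governed by the irreducible one \cite{EGHP}. Remark~\ref{graphs} shows that new phenomena appear for $q\geq2$.

\begin{Prob}
Describe the algebraic sets whose $q$-secant variety has a $(q+1)$-linear resolution, in a way that includes both Theorem~\ref{main} and the main theorem of \cite{CJ}.
\end{Prob}

\end{document}
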